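\documentclass[a4paper,10pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bE}{\mathbf{E}}

\begin{document}

\title{The optimal constants in the generalized Goresky--Klapper problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Split the least positive residues modulo a prime $p$ into their classes modulo $n$. A theorem of Cochrane and Konyagin shows that for $n=2$ and $p>13$ no permutation $x\mapsto Ax^k$ other than $\pm x$ maps a class into a class. For $3\le n\le12$, Alsulmi, Cochrane, Mossinghoff, Pigno, Pinner, Richardson and Thompson conjectured the exact value of the last prime which admits a nontrivial example. In this paper we prove that these ten values are correct. We show by an elementary argument that there is no nontrivial example with $p>20000$, which is the limit of their computer search. The previous bound was $9\cdot10^{34}n^{92/3}$. As a consequence we determine, for these $n$, all monomial permutations which fix every class.
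\end{abstract}
\maketitle

\section{Introduction}

Let $p$ be an odd prime. By a \emph{monomial permutation} we mean a map $f(x)=Ax^k$ of $\F_p$ with $A\neq0$, $1\le k<p-1$ and $\gcd(k,p-1)=1$. For an integer $n\ge2$ we divide $\F_p^*$ into the \emph{classes}
\[
 I_i=\{x:1\le x\le p-1,\ x\equiv i\pmod n\},\qquad i\in\Z/n\Z .
\]
In \cite{GK} Goresky and Klapper were led, by the study of decimations of $\ell$--sequences, to ask which monomial permutations preserve the two classes modulo $2$. Their conjectured answer was proved for large $p$ by Bourgain, Cochrane, Paulhus and Pinner \cite{BCPP}, and in full by Cochrane and Konyagin \cite{CK}.

\begin{theorem}[Cochrane, Konyagin]
If $p>13$, then the identity is the only monomial permutation which maps the set of even residues onto itself.
\end{theorem}

For general $n$ there are some obvious maps which send a class into a class. We have $-I_i=I_{p-i}$, and $x^{(p+1)/2}\in\{x,-x\}$ for every $x$. So $\pm x$ has this property for every class, and $\pm x^{(p+1)/2}$ has it for the class with $2i\equiv p\pmod n$, which exists when $n$ is odd.

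\begin{definition}
A monomial permutation is \emph{exceptional} for $n$ if it maps some class into a class and is different from $\pm x$ and, for odd $n$, from $\pm x^{(p+1)/2}$. We write $K(n)$ for the largest prime which admits an exceptional permutation.
\end{definition}

This number was introduced by Alsulmi, Cochrane, Mossinghoff, Pigno, Pinner, Richardson and Thompson \cite{ACM}; a related question is treated in \cite{CMPR}. Using binomial exponential sums they proved $K(n)\le9\cdot10^{34}n^{92/3}$. We will need two other results of their paper.

\begin{theorem}[\cite{ACM}]\label{thm:known}
\leavevmode
\begin{enumerate}
\item \textup{(Theorems 1.3, 1.4 and Example 1.1.)} Let $p>(4n+1)^2$, and let $f$ be a monomial permutation with $k=1$ or $k=(p+1)/2$. If $f(I_i)$ is contained in a class, then $f=\pm x$, or else $2i\equiv p\pmod n$ and $f=\pm x^{(p+1)/2}$.
\item \textup{(Computer search, Section 2 and Table 1.)} For $3\le n\le12$ the largest prime below $20000$ which admits an exceptional permutation is
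\[
\begin{array}{c|cccccccccc}
 n&3&4&5&6&7&8&9&10&11&12\\\hline
 p&17&13&43&17&37&43&43&47&67&53
\end{array}
\]
\end{enumerate}
\end{theorem}

Conjecture 2.1 of \cite{ACM} asserts that these ten primes are the true values of $K(n)$. Our purpose is to prove this, by closing the gap between $20000$ and $9\cdot10^{34}n^{92/3}$.

\begin{theorem}\label{thm:main}
Let $3\le n\le12$, let $p>20000$ be a prime, $f$ a monomial permutation and $I_i$ a class modulo $n$. Then the following two conditions are equivalent:
\begin{enumerate}
\item $f(I_i)$ is contained in a single class modulo $n$;
\item $f=\pm x$, or $2i\equiv p\pmod n$ and $f=\pm x^{(p+1)/2}$.
\end{enumerate}
Consequently $K(3),\dots,K(12)$ are equal to $17,13,43,17,37,43,43,47,67,53$.
\end{theorem}

\begin{remark}
The equivalence is proved without a computer. The last sentence of the theorem relies in addition on the search of Theorem \ref{thm:known}(2), which we have not repeated. It is also suggested in \cite{ACM} that $K(n)\le2n^2$ for all $n$. We prove nothing about this for $n>12$.
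\end{remark}

No exponential sums appear in our argument. It rests on the identity $f(ax)=a^kf(x)$ and on the following notion.

\begin{definition}\label{def:mult}
Suppose that $f(S)=S$ for a subset $S\subset\F_p$. An element $g\in\F_p^*$ is a \emph{multiplier} if $g^k=g$, or if $S=-S$ and $g^k=-g$.
\end{definition}

The multipliers form a group $G$ containing $-1$, and $f$ preserves $g^{-1}S$ for every $g\in G$. We want to show that $G=\F_p^*$, and we have two tasks:
\begin{enumerate}
\item to find some multipliers, starting from no information on $k$;
\item to show that a supply of small multipliers produces all the others.
\end{enumerate}
The second task is carried out in Section \ref{sec:proof}. The first is the content of the next proposition, which is prepared in Section \ref{sec:arcs} and proved in Section \ref{sec:mult}.

\begin{proposition}\label{prop:key}
Let $3\le n\le12$ and $p>20000$. Suppose that a monomial permutation with exponent $k$ maps a class modulo $n$ into a class. Then there are a modulus $n'\in\{n,n/2\}$ with $n'\ge3$, a class $I$ modulo $n'$, and a monomial permutation with exponent $k$ which maps $I$ onto itself and has $1,2,\dots,28$ among its multipliers.
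\end{proposition}

\begin{remark}
The authors of \cite{ACM} proposed to obtain such a complete determination by the methods of \cite{CK}. We do not use any result of \cite{CK}, but we claim no novelty for the starting observation that $f$ preserves the sizes of intersections of dilates. Our other tools are classical: Minkowski's theorem, the area bound behind Pick's formula, and the elementary estimate for the least power non--residue.
\end{remark}

Theorem \ref{thm:main} also shows that the list in \cite[\S2.3]{ACM} of permutations fixing all classes is complete.

\begin{corollary}\label{cor:all}
Let $3\le n\le12$ and $p>n+1$. Apart from the identity, the only monomial permutations which map every class modulo $n$ onto itself are $-x^3$ modulo $5$ and $-3x^5$ modulo $7$, both for $n=3$.
\end{corollary}

\section{Arcs}\label{sec:arcs}

In this section we replace classes by intervals and compare an interval with its dilates. From now on $3\le n\le12$ and $p>20000$, and we put
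\[
 H=p/n>1666,\qquad\phi(a)=a^k .
\]
Then $\phi$ is an automorphism of $\F_p^*$ with $\phi(-1)=-1$, and $f(az)=\phi(a)f(z)$. Fractions whose numerator and denominator are prime to $p$ are also read as elements of $\F_p^*$. Two fractions with numerators and denominators of absolute value at most $100$ agree in $\F_p$ only if they are equal.

For $0\le j<n$ the \emph{arc} $X_j\subset\F_p^*$, also called the arc $(n,j)$, is the set of integers in the open interval $(jH,(j+1)H)$. We have $nX_j=I_{-jp}$ and $-X_j=X_{n-1-j}$. An arc is \emph{symmetric} if $X_j=-X_j$, that is, if $n=2j+1$. Conjugating $f$ by a dilation or changing its sign does not change $k$. So the hypothesis of Proposition \ref{prop:key} takes the form
\begin{equation}\label{eq:hyp}
 f(X_j)\subset X_{j'},\qquad 0\le j,j'\le(n-1)/2 .
\end{equation}
The sizes of two arcs differ by at most $1$. Hence \eqref{eq:hyp} gives, for any $a_1,\dots,a_m\in\F_p^*$,
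\begin{equation}\label{eq:compare}
 0\le\Bigl|\bigcap_l\phi(a_l)^{-1}X_{j'}\Bigr|-\Bigl|\bigcap_la_l^{-1}X_j\Bigr|\le m .
\end{equation}
We first use this for the numbers
\[
 r_j(a)=r_j(1/a)=|X_j\cap a^{-1}X_j| .
\]
The indicator function of $X_j$ is $\frac1n+B_1(\frac zp-\frac{j+1}n)-B_1(\frac zp-\frac jn)$, where $B_1(x)=\{x\}-\frac12$. So $r_j(a)$ is essentially a combination of Dedekind--Rademacher sums. Its main term is the following quantity.

\begin{definition}
Let $a=u/v$ be in lowest terms with $u\ge|v|\ge1$. Let $W$ be the open interval $(-v,u)$ if $v>0$, and $(0,u+|v|)$ if $v<0$. Let $t$ run through the integers of $W$ with $t\equiv(v-u)j\pmod n$, and let $L$ be their number. We put
\[
 \rho_j(a)=\rho_j(1/a)=\frac1{u|v|}\sum_t\min\bigl(|v|,\operatorname{dist}(t,\partial W)\bigr).
\]
\end{definition}

Since $W$ contains $u+|v|-1$ integers, we have $L<(u+|v|)/n+1$, and $L\le1$ if $u+|v|\le n$.

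\begin{lemma}\label{lem:lines}
Let $a=u/v$ be as above, with $u<p$.
\begin{enumerate}
\item The points $(z,z')\in X_j\times X_j$ with $z'\equiv az\pmod p$ are the integer points of $L$ segments of slope $a$, and $|r_j(a)-H\rho_j(a)|\le L$.
\item We have $\lfloor u/n\rfloor/u\le\rho_j(a)\le\lceil u/n\rceil/u$.
\item Let $a$ be an integer with $2\le|a|\le n$. Then $\rho_j(a)$ is $0$ or $1/|a|$. It is nonzero if and only if a multiple of $1/|a-1|$ lies in $[\frac jn,\frac{j+1}n]$ when $a>0$, or in $(\frac jn,\frac{j+1}n)$ when $a<0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $z=(j+s)H$ and $z'=(j+s')H$ with $0<s,s'<1$. Then $uz-vz'$ is a multiple of $p$ exactly when $t=us-vs'$ is an integer congruent to $(v-u)j$ modulo $n$. The range of $us-vs'$ is $W$. Put $m(t)=\min(|v|,\operatorname{dist}(t,\partial W))$. On the segment belonging to $t$, the coordinate $z'$ covers an interval of length $Hm(t)/|v|$, and at consecutive integer points it changes by $u$. This proves (1).

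Let $t_0$ be the least integer in $W$. Then $m(t)$ is the number of representations $t=t_0+x+y$ with $0\le x<u$ and $0\le y<|v|$. For fixed $y$ the congruence on $t$ leaves $\lfloor u/n\rfloor$ or $\lceil u/n\rceil$ values of $x$, which gives (2). Statement (3) is the definition for $|v|=1$.
\end{proof}

\begin{definition}
A fraction $a$ is a \emph{zero} of $X_j$ if $\rho_j(a)=0$, and a \emph{peak} of $X_j$ if $\rho_j(a)\ge2/n$.
\end{definition}

A zero satisfies $u+|v|\le n$. By Lemma \ref{lem:lines}(2) a peak satisfies $u\le n/2$, so again $u+|v|\le n$. In particular, zeros and peaks form finite lists which do not depend on $p$.

\begin{lemma}\label{lem:peaks}
Assume \eqref{eq:hyp}. Then $\phi$ maps the zeros of $X_j$ bijectively onto the zeros of $X_{j'}$. It also maps the peaks of $X_j$ bijectively onto the peaks of $X_{j'}$, preserving the value of $\rho$.
\end{lemma}
\begin{proof}
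Let $a$ be a zero or a peak of one of the two arcs. Let $b=\phi(a)$ or $b=\phi^{-1}(a)$ be the corresponding element for the other arc. We omit the indices. By \eqref{eq:compare} we have $|r(a)-r(b)|\le2$. By Minkowski's theorem $b$ or $1/b$ equals a fraction $u/v$ with $u\ge|v|$ and $u+|v|\le\sqrt{2p}$. Lemma \ref{lem:lines} gives
\[
 |r(b)/H-\rho(u/v)|<(\sqrt{2p}+n)/p<0.0106 .
\]

Let $a$ be a peak. Since $3/H<0.0018$, we get $\rho(u/v)>2/n-0.0124>2/(n+1)$. By Lemma \ref{lem:lines}(2) this forces $u\le n/2$. So $L\le1$ for both fractions, and $|\rho(u/v)-\rho(a)|\le4/H<1/60$. Both values are multiples of $1/60$, so they are equal.

Let $a$ be a zero. Then $r(b)\le2$ and $\rho(u/v)<0.012$. By Lemma \ref{lem:lines}(2) this forces $u<n$. So $L\le2$ and $\rho(u/v)\le4/H<1/(u|v|)$, which means $\rho(u/v)=0$.
\end{proof}

Let us list the peaks with $\rho\ge1/5$. They have $u\le\min(5,n/2)$. For such a fraction $\rho_j\ge1/5$ holds only if $\rho_j=1/u$. This happens exactly when $(v-u)j$ is congruent modulo $n$ to an integer in $[0,u-v]$ if $v>0$, or in $[|v|,u]$ if $v<0$. Table \ref{tab:peaks} is read off from this criterion.

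\begin{table}[ht]
\small
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{c|l|l|l|l|l}
$n$&$j=1$&$j=2$&$j=3$&$j=4$&$j=5$\\\hline
6&$-3$&$3,-\frac32$&&&\\
7&$-3,-\frac32$&$-2$&&&\\
8&$-\frac32,-4$&$-2,4$&$3,-4,-\frac43$&&\\
9&$-4$&$-3,4,-\frac43$&$-\frac32,\pm4$&&\\
10&$-\frac43,-5,-\frac52$&$-3,5,-\frac53$&$-2,4,-5,\frac52$&$3,5,\frac53,-\frac52,-\frac54$&\\
11&$-\frac43,-5,-\frac52,-\frac53$&$-3,-4,5,-\frac54$&$-2,4,-5,\frac52$&$-\frac32,-4,-\frac52$&\\
12&$-\frac52,-\frac53$&$-\frac32,-4,5$&$4,-\frac43,5,\pm\frac52$&$\pm4,\frac52,-\frac53$&$3,5,\frac53$
\end{tabular}
\medskip
\caption{The peaks $u/v$ with $u>|v|$ and $\rho\ge1/5$ of the non--symmetric arcs with $j\ge1$. Each has $\rho=1/u$.}\label{tab:peaks}
\end{table}

\begin{proposition}\label{prop:same}
If \eqref{eq:hyp} holds, then $j=j'$, and hence $f(X_j)=X_j$.
\end{proposition}
\begin{proof}
An arc is symmetric exactly when $-1$ is one of its peaks. So by Lemma \ref{lem:peaks} we may assume that neither arc is symmetric. This settles $n=3$.

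Let $n\ge6$. The arc $X_0$ has peaks with the values $1/2$ and $1/3$, and no arc of Table \ref{tab:peaks} has both. Within a row of the table the multisets of the values $1/u$ are pairwise different, except for the arcs $(9,2)$ and $(9,3)$. Of these two, only the second has a pair of peaks $\pm a$. So Lemma \ref{lem:peaks} gives $j=j'$.

For $n=4,5$ we must exclude $\{j,j'\}=\{0,1\}$. Let $\psi$ be the one of $\phi$, $\phi^{-1}$ which passes from $X_0$ to $X_1$.

Let $n=5$. The fraction $-3/2$ is a zero of $X_1$, and $\rho_1(3/2)=1/6$. But every zero $a$ of $X_0$ is negative and has $\rho_0(-a)\ge1/4$. This contradicts \eqref{eq:compare} for $\psi^{-1}(3/2)$.

Let $n=4$. Up to inversion, the zeros of $X_0$ are $-1,-2,-3$ and those of $X_1$ are $-1,2,-3$. The peaks other than $1$ are $2$ for $X_0$ and $-2$ for $X_1$. Hence $\psi(2)=(-2)^{\pm1}$ and $\psi(3)=3^{\pm1}$. Every $z\in X_0$ with $3z\in X_0$ has $2z\in X_0$. By \eqref{eq:compare}, all but at most three of the $z\in X_1$ with $\psi(3)z\in X_1$ have $\psi(2)z\in X_1$. These $z$ form the set $E$ or $3E$, where $E$ consists of the integers in $(5p/12,p/2)$. So one of $-2,-6,-\frac12,-\frac32$ maps all but three points of $E$ into $X_1$. However, $-2E$ misses $X_1$, and $-6E$ is evenly spaced in $(0,p/2)$, so that about half of it misses $X_1$. Neither $-\frac12$ nor $-\frac32$ maps two consecutive integers into $X_1$. Since $|E|>1600$, this is a contradiction.
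\end{proof}

The last case of this proof does occur for a small prime.

\begin{example}
Let $n=4$ and $p=13$. The permutation $2x^5$, which appears in \cite[Table 1]{ACM}, maps $I_0=\{4,8,12\}=4X_0$ onto $I_3=\{3,7,11\}=4X_1$. Here $\phi(2)=6=(-2)^{-1}$ and $\phi(3)=9=3^{-1}$.
\end{example}

\section{Multipliers}\label{sec:mult}

In this section we prove Proposition \ref{prop:key}. The idea is to contract an arc towards a rational point in small steps. Each step keeps more than half of the points, and this forces the images under $f$ to remain arithmetic progressions.

Let $4\le n\le12$. Let $\bX$ be one of the open intervals $(jH,(j+1)H)$, or the interval $(-H/2,H/2)$, and let $X$ be its set of integers. We assume that $f(X)=X$ in $\F_p$, and we denote the group of multipliers by $G$.

\begin{definition}
Let $c/w$ be a fraction in lowest terms with $1\le w<n$, and put $\gamma=cp/w$.
\begin{enumerate}
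\item It is a \emph{centre of the first kind} if either $X\ne-X$ and $\gamma$ is an end point of $\bX$, or $X=-X$ and $\gamma$ is the midpoint of $\bX$. Its \emph{base} is $a=w+1$. The \emph{admissible} integers are the positive $u\equiv1\pmod w$.
\item It is a \emph{centre of the second kind} if $X\ne-X$, $\gamma\in\bX$, $w\ge3$, and either $n\ge6$ or $(n,w)=(5,4)$. Its base is $a=1-w$. All integers $u\equiv1\pmod w$ are admissible.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:centre}
Let $a$ be the base of a centre.
\begin{enumerate}
\item If $|a|\le6$ and $\phi(a)$ equals a fraction $u'/v'$ with $|u'|+|v'|\le n$, then $\phi(a)=\pm a$.
\item If $a\in G$, then every admissible $u$ with $|u|\le28$ lies in $G$.
\end{enumerate}
\end{theorem}

We postpone the proof and first deduce the proposition.

\begin{proof}[Proof of Proposition \ref{prop:key}]
By Proposition \ref{prop:same} we have $f(X)=X$ for an arc $X=X_j$ with $j\le(n-1)/2$. It suffices to show that $G$ contains all primes up to $23$.

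\emph{Reductions.} If $f$ preserves the arc $(3,0)$, then it preserves its negative, and hence the arc $(3,1)$. For $X=(6,2)$ and $X=(10,4)$, the set $X\cup-X$ is the arc $(3,1)$ and $(5,2)$ respectively. For $X=(6,1)$ and $X=(10,2)$, the set $2(X\cup-X)$ is the arc $(3,1)$ and $(5,2)$ respectively. So these five arcs may be replaced by symmetric ones.

\emph{Symmetric arcs.} Here $2j\equiv-1\pmod n$. It follows that the zeros are the reduced fractions $\pm u/v$ with $u,v>0$ and with $u+v$ odd and at most $n$. We claim that $\phi(2)=\pm2^{\pm1}$. For $n=3$ there are no other zeros. For $n\ge5$ both $\phi(2)=\pm u/v$ and its square $\phi(4)$ are zeros. So $u^2+v^2\le11$ with $u+v$ odd, and the claim follows.

Let $n=3$. The complement of $X\cup2^{-1}X$ is the set $N$ of integers in $(-p/6,p/6)$. The set $X^*=N\cap2^{-1}N$ consists of the integers in $(-p/12,p/12)$. If $\phi(2)=\pm2$, then $f(X^*)=X^*$. If $\phi(2)=\pm1/2$, then $f(N)=2N$ and $f(X^*)=4X^*$. In both cases a constant multiple of $f$ preserves $X^*$. We apply both parts of Theorem \ref{thm:centre} to $X^*$, with $n=6$ and the centre $0/1$. This gives $\phi(u)=\pm u$ for all $u\le28$.

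Let $n\ge5$. If $n\ge7$, then $3$ is a peak, hence so is $\phi(3)$. If $n=5$, the zeros are $\pm2,\pm4,\pm\frac32$ and their inverses. So $\phi(\frac32)=\pm(\frac32)^{\pm1}$, and $\phi(3)$ is $\pm3^{\pm1}$ or $\pm(\frac43)^{\pm1}$. The latter is excluded by \eqref{eq:compare}, because $\rho(3)=1/3$ and $\rho(\pm\frac43)=1/6$. In all cases Theorem \ref{thm:centre} applies to the centre $1/2$, and the odd numbers up to $27$ lie in $G$. Finally, $(n-2)/2$ is a zero and $\pm2(n-2)$ is not. This excludes $\phi(2)=\pm1/2$, so $2\in G$.

\emph{The other arcs.} For each of them we use the centres of Table \ref{tab:centres}, from left to right.

\begin{table}[ht]
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{l|l||l|l}
arc&centres&arc&centres\\\hline
$(n,0)$, $n\ge4$&$\frac01^*$&$(10,1)$&$\frac16^*,\ \frac18$\\
$(4,1)$&$\frac12^*$&$(10,3)$&$\frac13^*,\ \frac38$\\
$(5,1)$&$\frac14^*$&$(11,1)$&$\frac16^*,\ \frac17^*$\\
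$(7,1)$, $(11,2)$&$\frac14^*,\ \frac15^*$&$(11,3)$&$\frac13^*,\ \frac27^*$\\
$(7,2)$&$\frac13^*,\ \frac25$&$(12,1)$&$\frac17^*,\ \frac19,\ \frac18$\\
$(8,1)$, $(9,1)$&$\frac15^*,\ \frac17,\ \frac16$&$(12,2)$&$\frac15^*,\ \frac14^*,\ \frac2{11}$\\
$(8,2)$&$\frac13^*,\ \frac14$&$(12,3)$&$\frac13^*,\ \frac14^*,\ \frac3{11}$\\
$(8,3)$&$\frac12^*,\ \frac25^*$&$(12,4)$&$\frac25^*,\ \frac13,\ \frac38$\\
$(9,2)$&$\frac14^*,\ \frac13^*$&$(12,5)$&$\frac12^*,\ \frac37^*$\\
$(9,3)$, $(11,4)$&$\frac25^*,\ \frac37,\ \frac38$&&
\end{tabular}
\medskip
\caption{The centres used for the non--symmetric arcs.}\label{tab:centres}
\end{table}

We first show that the base $a$ of a starred centre lies in $G$. In each case $|a|\le6$, and $a$ is not a zero. Except for the arcs $(9,3)$ and $(12,4)$, Lemma \ref{lem:lines}(3) shows that $-a$ is a zero. Then $-\phi(a)$ is a zero, so Theorem \ref{thm:centre}(1) applies, and the sign must be $\phi(a)=a$. For the two remaining arcs $a=-4$ is a peak, so Theorem \ref{thm:centre}(1) gives $\phi(4)=\pm4$. Here $2$ is a zero, so $\phi(2)=u/v$ with $|u|+|v|\le12$. As $0<u^2+4v^2<p$, the value $-4$ is impossible.

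For a centre without a star, the base is supplied by the centres to its left. Indeed, Theorem \ref{thm:centre}(2) and $-1\in G$ put the following numbers into $G$, among others:
\[
\begin{array}{c|l|l}
w&\text{first kind}&\text{second kind}\\\hline
1&\text{all }u\le28&\\
2&\text{odd }u\le28&\\
3&4,7,10,13,19,22&u\le28\text{ prime to }3\\
4&5,13,17,21&\text{odd }u\le28\\
5&&4,6,9,11,14,19,26\\
6&&u\le28\text{ prime to }6\\
7&&6,8,13,15,20,22\\
8&&7,15,17,23\\
9&&8,10,17,19,28\\
11&&23
\end{array}
\]
Taking quotients, each entry of Table \ref{tab:centres} yields all primes up to $23$, with three exceptions. For the arcs $(4,1)$, $(5,1)$ and $(10,1)$ we obtain only the odd primes, and it remains to show $\phi(2)=2$.

For $(4,1)$ and $(5,1)$ the only peaks are $1$ and $(-2)^{\pm1}$, so we need only exclude $\phi(2)=1/2$. For $(5,1)$ this value would send the zero $-3/2$ to $-6$, which is not a zero. For $(4,1)$, the permutation $f$ preserves the set $E=X\cap3^{-1}X$ of integers in $(5p/12,p/2)$, and $-2E$ misses $X$. So $-\frac12E$ would miss $X$. But $(p-z)/2\in X$ for every odd $z\in E$.

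For $(10,1)$ the peaks of value $1/5$ are $-5$, $-5/2$ and their inverses. Since $5\in G$, we get $\phi(5/2)=(5/2)^{\pm1}$, that is, $\phi(2)\in\{2,25/2\}$. Now $2$ is a zero and $25/2$ is not, so $\phi(2)=2$.
\end{proof}

We turn to Theorem \ref{thm:centre}. A \emph{progression} will mean an arithmetic progression of integers contained in $X$. Its difference is taken to be positive.

\begin{lemma}\label{lem:pick}
Let $P$ be a progression with $N$ terms and difference $\sigma$, and let $b\in\F_p^*$. Suppose that $Q=P\cap b^{-1}X$ has $N_1\ge2(N-1)/n+2$ elements. Then $Q$ is a progression with difference $e\sigma$, where $e$ is an integer and $1\le e\le(N-1)/(N_1-1)$.
\end{lemma}
\begin{proof}
Let $z_0$ be the first term of $P$. The pairs $(\lambda,x)$ with $0\le\lambda<N$, $x\in X$ and $x\equiv b(z_0+\lambda\sigma)\pmod p$ are the $N_1$ points of a translate of a lattice of covolume $p$ in the rectangle $[0,N-1]\times\bX$. If they are not collinear, their convex hull splits into at least $N_1-2$ triangles of area at least $p/2$. Then $(N_1-2)p/2<(N-1)H$, contrary to the hypothesis. So they are consecutive lattice points on a line.
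\end{proof}

Fix a centre. For nonzero $u\equiv1\pmod w$ put
\[
 T_u(z)=\gamma+u(z-\gamma),\qquad\bE_u=T_u^{-1}(\bX),\qquad E_u=\bE_u\cap\Z .
\]
Then $T_uT_v=T_{uv}$, and $T_u(z)\equiv uz\pmod p$ for $z\in\Z$. Moreover
\begin{equation}\label{eq:size}
 H/|u|-1<|E_u|<H/|u|+1 .
\end{equation}
The intervals $\bE_u$ with $u$ of a fixed sign are nested. For a centre of the second kind, the distances from $\gamma$ to the ends of $\bX$ are positive multiples of $H/w$, so $\bE_{1-w}\subset\bX$. Hence $\bE_u\subset\bX$ for all admissible $u$. For admissible $u$ and $v$ it follows that
\begin{equation}\label{eq:prod}
 E_{uv}=E_u\cap u^{-1}E_v=E_v\cap v^{-1}E_u .
\end{equation}
Next let $u$ and $v$ be admissible with $\bE_u\subset\bE_v$ and $|u|\le n|v|$. Then $T_u(\bE_v)$ is an interval of length at most $p$ which contains $\bX$, so it meets no other translate of $\bX$ by a multiple of $p$. Thus
\begin{equation}\label{eq:cut}
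 E_u=E_v\cap u^{-1}X,\qquad f(E_u)=f(E_v)\cap\phi(u)^{-1}X .
\end{equation}
In particular $E_{a^m}=X\cap a^{-1}X\cap\dots\cap a^{-m}X$ for the base $a$.

\begin{lemma}\label{lem:chain}
Let $v$ and $u$ be admissible, of the same sign, with $|u|=|v|+w$. Suppose that $f(E_v)$ is a progression with difference $\sigma$.
\begin{enumerate}
\item If $w<|v|\le216$, then $f(E_u)$ is a progression with difference $\sigma$.
\item If the centre is of the second kind and $v=1-w$, then $f(E_u)$ is a progression with difference $\sigma$ or $2\sigma$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{eq:cut} we can use Lemma \ref{lem:pick} with $N=|E_v|$ and $N_1=|E_u|$.

(1) Put $x=|v|$. The inequality $H(x-w)\ge5x(x+w)$ holds for $x=w+1$ and for $x=216$, since $w\le11$ and $H>1666$. By concavity it holds in between. So \eqref{eq:size} gives
\[
 2N_1-N>\frac{H(x-w)}{x(x+w)}-3\ge2 .
\]
Thus $N_1\ge(N-1)/2+2$. As $n\ge4$, Lemma \ref{lem:pick} applies, and $e=1$.

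(2) By \eqref{eq:size} the hypothesis of Lemma \ref{lem:pick} follows from
\[
 H\Bigl(\frac1{2w-1}-\frac2{n(w-1)}\Bigr)\ge3 .
\]
The bracket is at least $1/70$ if $n\ge6$ and $3\le w\le11$, and it equals $1/105$ if $(n,w)=(5,4)$. Finally $e<\frac{2w-1}{w-1}(1-42/H)^{-1}<3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:centre}]
(1) Let $b=\phi(a)=u'/v'$ in lowest terms, with $v'>0$. The points $(z,z')\in X\times X$ with $z'\equiv bz$ lie on a single line. This is Lemma \ref{lem:lines} for an arc, and it is clear for $(-H/2,H/2)$. So the sequences $(z_0,\dots,z_m)\in X^{m+1}$ with $z_{l+1}\equiv bz_l$ are the integer points of a segment with primitive direction $(v'^m,v'^{m-1}u',\dots,u'^m)$. Therefore
\[
 f(E_{a^m})=X\cap b^{-1}X\cap\dots\cap b^{-m}X
\]
is a progression with difference $v'^m$. For $m\le3$ it has at least $7$ terms.

If $a>0$, Lemma \ref{lem:chain} leads from $E_a$ to $E_{a^2}$ and gives $v'^2=v'$. If $a<0$, it leads from $E_a$ to $E_{a^3}$ and gives $v'^3\le2v'$. So $v'=1$, and $b$ is an integer with $|b|<n$. The nonempty set $X\cap b^{-1}X$ has $|E_a|$ elements, so $|H/|b|-H/|a||\le2$. Hence $|b|=|a|$.

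(2) Now $f$ preserves every $E_{a^m}$. Call an admissible $u$ \emph{flat} if $f(E_u)$ is a progression with difference $1$. We begin with the following claim.

\emph{Let $u$ be flat with $|u|\le120$. Then $\phi(u)$ is represented by an integer $b\equiv1\pmod w$ such that $f(E_u)\subset E_b$.}

The element $\phi(u)$ maps the consecutive integers of $f(E_u)$ into $X$. So it has a representative $b$ with $|b|<H$. As $2H<p$, there is a single integer $h$ such that the affine map $S(z)=bz-hp$ sends $f(E_u)$ into $X$. Since $|ua|\le1440<H$, we can choose $y\in E_{ua}$. Put $z=f(y)$. By \eqref{eq:prod},
\[
 z\in f(E_u)\cap E_a,\qquad T_a(z)=\pm f(ay)\in f(E_u),\qquad S(z)=f(uy)\in E_a .
\]
The minus sign can occur only if $X=-X$, and then $f(E_u)=-f(E_u)$. Hence $ST_a(z)$ and $T_aS(z)$ both lie in $X$. They are congruent modulo $p$, so they are equal. The difference $ST_a-T_aS$ is a constant function, with value $(1-a)(S(\gamma)-\gamma)$. Thus $S(\gamma)=\gamma$, which means that $b\equiv1\pmod w$ and $S=T_b$. This proves the claim.

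By \eqref{eq:size} the claim implies
\begin{equation}\label{eq:bound}
 |b|<\frac{|u|}{1-2|u|/H} .
\end{equation}
For $|u|\le28$ this gives $|b|\le|u|$, because $2\cdot28\cdot29<H$.

Next we show that all admissible $u$ with $|u|\le28$ are flat. For a centre of the first kind this follows from Lemma \ref{lem:chain}(1), starting with the flat number $a=w+1$.

Let the centre be of the second kind. The number $a^2=(w-1)^2>w$ is flat. By Lemma \ref{lem:chain}(1), so is $(1-w)(1-2w)\le210$. The set $f(E_{1-2w})$ is a progression by Lemma \ref{lem:chain}(2). It contains $f(E_{(1-w)(1-2w)})$, and therefore two consecutive integers. So $1-2w$ is flat, and then so are all negative admissible $u\ge-216$.

Apply the claim to $u=1-w^2=a(1+w)$. It gives $b\equiv1\pmod w$ with $|b|<1.17(w^2-1)$. Since $E_u\subset E_{1+w}$, the element $\phi(1+w)$ also maps $f(E_u)$ into $X$. So it has a representative $b'$ with $|b'|<H/(|E_u|-1)<141$. The congruence $ab'\equiv b\pmod p$ is then an equality. Hence $b'\equiv1\pmod w$ and $|b'|<1.17(w+1)<2w-1$, so that $b'\in\{1,1-w,1+w\}$. Since $\phi$ is injective and fixes $1$ and $1-w$, we get $b'=1+w$. Thus $f$ preserves $E_{1+w}=X\cap(1+w)^{-1}X$, and Lemma \ref{lem:chain}(1) covers the positive $u$.

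Finally, let $u$ be admissible with $|u|\le28$, and let $b$ be as in the claim. If $\gamma$ is an end point of $\bX$, then $b>0$, because $E_b$ meets $X$. If $X=-X$, then $w\le2$, and we replace $b$ by $|b|$. In all cases $u\mapsto b$ is an injective map from the admissible integers with $|u|\le28$ to admissible integers, and $|b|\le|u|$. Different admissible integers have different absolute values. By induction on $|u|$ we get $b=u$, that is, $u\in G$.
\end{proof}

\section{The proof}\label{sec:proof}

We now return to residue classes and prove Theorem \ref{thm:main} and Corollary \ref{cor:all}. The missing ingredient is the passage from small multipliers to all multipliers.

\begin{proposition}\label{prop:finish}
Let $3\le n\le12$ and $p>20000$. Suppose that $f$ maps a class $I=I_i$ onto itself, and that $1,\dots,28$ are multipliers. Then $G=\F_p^*$.
\end{proposition}
\begin{proof}
Otherwise let $q$ be the least positive integer outside $G$. It is a prime with $29\le q<p$, so $q>2n$. Put $m=\lfloor p/q\rfloor$. Both $qm$ and $q(m+1)$ differ from $p$ by less than $q$, so they lie in $G$. Hence $m$ and $m+1$ do not lie in $G$, and neither does half of the even one among them. Thus $m+1\ge2q$, and
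\begin{equation}\label{eq:q}
 p>q(2q-1)>q(q+n).
\end{equation}

Define
\begin{gather*}
 R=\{z>0:qz\equiv i\ (\mathrm{mod}\ n)\}\cup\{z<0:qz\equiv i-p\ (\mathrm{mod}\ n)\},\\
 R(Y)=\{z\in R:|z|<Y\}.
\end{gather*}
We use two observations.
\begin{enumerate}
\item[(a)] Let $0<v\le n$, and suppose that $vz,(v+n)z\in I$ for some $z\in\F_p$. Then $z$ has a representative with $0<(v+n)|z|<p$. Modulo $n$ it satisfies $vz\equiv i$ if $z>0$, and $vz\equiv i-p$ if $z<0$.
\item[(b)] Let $z\in R$ and $u\equiv q\pmod n$ with $0<u|z|<np$. Then $uz\in I$ if and only if $u|z|<p$.
\end{enumerate}
For (a), let $x_1,x_2\in[1,p-1]$ represent $vz$ and $(v+n)z$. Then $(x_2-x_1)/n$ is an integer which represents $z$. With this representative $|vz|<p$. So $x_1=vz$ if $z>0$, and $x_1=p+vz$ if $z<0$, and the assertion follows. For (b), put $h=\lfloor u|z|/p\rfloor$. The least positive residue of $uz$ is congruent to $i-hp$ or to $i+hp$ modulo $n$, and $0\le h<n$.

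Let $v\equiv q\pmod n$ with $0<v<n$. By (a) and (b) we have $R(p/(v+n))=v^{-1}I\cap(v+n)^{-1}I$. Applying (b) repeatedly, we find that
\[
 R_0:=R\bigl(p/(q-n)\bigr)=\bigcap_{\substack{u\equiv q\ (n)\\0<u<q}}u^{-1}I .
\]
All these $u$ are multipliers, so $f$ preserves $R_0$. Again by (b),
\begin{equation}\label{eq:R}
 R_0\cap u^{-1}I=R(p/u)\qquad\text{for }u\equiv q\pmod n,\quad q\le u\le n(q-n).
\end{equation}
Our goal is to apply \eqref{eq:R} to $\phi(q)$ as well as to $q$.

Choose $g\equiv q\pmod n$ which is divisible by $n-1$ and satisfies $q<g\le q+n(n-2)$. This is possible because $n-1$ does not divide $q$. We have $g/(n-1)<q$, so $g\in G$. Moreover
\begin{equation}\label{eq:g}
 g\le\tfrac34n(q-n),\qquad p/g>4n .
\end{equation}
For the first inequality it suffices to check $q+n(n-2)\le\frac34n(q-n)$ for $q=29$ and $n=3,12$, by monotonicity in $q$ and concavity in $n$. The second follows from $48(\sqrt p+120)<p$. By \eqref{eq:R}, $f$ preserves $R(p/g)$. Since $qR(p/g)\subset I$, we conclude that
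\begin{equation}\label{eq:contain}
 \phi(q)R(p/g)\subset I .
\end{equation}

Let $z_0$ be the least positive and $-z_1$ the largest negative element of $R$. Then $0<z_0,z_1\le n$ and $q(z_0+z_1)\equiv p\pmod n$, so $z_0+z_1$ is prime to $n$. The set $R(p/g)$ contains $z_0$, $z_0+n$, $-z_1$ and $-z_1-n$. By \eqref{eq:contain} we can apply (a) to $\phi(q)$ with $v=z_0$, and to $-\phi(q)$ with $v=z_1$. So $\phi(q)$ has a representative $b$ with $0<|b|<p/n$, and modulo $n$
\[
 \begin{cases}
 z_0b\equiv i,\quad-z_1b\equiv i-p&\text{if }b>0,\\
 z_0b\equiv i-p,\quad-z_1b\equiv i&\text{if }b<0.
 \end{cases}
\]
In the first case $b\equiv q\pmod n$. In the second case $b\equiv-q$, and hence $i-p\equiv-i\pmod n$. Then $I=-I$, and we replace $b$ by $-b$. In both cases we now have $b>0$, $b\equiv q\pmod n$ and $\phi(q)I=bI$.

We have $b\ne q$, because $q\notin G$. If $b<q$, then $b\in G$ and $\phi(b)=\pm\phi(q)$, so $q=\pm b$ in $\F_p$, which is impossible. Thus $b\ge q+n$.

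For an upper bound, note that $bz_0<p$, and that $bz<p$ implies $b(z+n)<2p$. So (b) and \eqref{eq:contain} show by induction that $bz<p$ for all positive $z\in R(p/g)$. By \eqref{eq:g} the largest such $z$ exceeds $\frac34p/g$. Therefore $b<\frac43g\le n(q-n)$.

Now \eqref{eq:R} applies to both $q$ and $b$, and it gives
\[
 f\bigl(R(p/q)\bigr)=f(R_0\cap q^{-1}I)=R_0\cap b^{-1}I=R(p/b).
\]
But \eqref{eq:q} yields
\[
 \frac pq-\frac pb\ge\frac{pn}{q(q+n)}>n .
\]
So $R(p/b)$ is a proper subset of $R(p/q)$. This contradicts the injectivity of $f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We saw in the introduction that (2) implies (1). Assume (1). By Propositions \ref{prop:key} and \ref{prop:finish} we have $a^k=\pm a$ for every $a\in\F_p^*$. Hence $p-1$ divides $2(k-1)$, so $k=1$ or $k=(p+1)/2$. Since $p>20000>(4n+1)^2$, Theorem \ref{thm:known}(1) gives (2).

In particular, no prime above $20000$ admits an exceptional permutation for $3\le n\le12$. So $K(n)$ is the prime listed in Theorem \ref{thm:known}(2).
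\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:all}]
For $p<20000$ this is the result of the search reported in \cite[\S2.3]{ACM}. Let $p>20000$. Since $p\not\equiv0\pmod n$, Theorem \ref{thm:main} applied to $I_0$ gives $f=\pm x$. The map $-x$ sends $I_0$ to the different class $I_p$, so $f$ is the identity.
\end{proof}

\end{document}
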